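\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\FA}{FA}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Homological and homotopical Dehn functions]{A short proof that homological and homotopical Dehn functions differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Brady, Dani, and Young proved that a finitely presented subgroup of a CAT(0) group can have homological Dehn function at most $\ell^5$ and homotopical Dehn function at least $e^\ell$. We give a short proof of their theorem, with $\ell^4$ in place of $\ell^5$. The CAT(0) group is a right-angled Artin group with one stable letter adjoined, and the lower bound is obtained by measuring the support of a permutation.
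\end{abstract}

\maketitle

\section{Introduction}

An isoperimetric inequality bounds the area needed to span a closed curve in terms of the length of the curve. In a simply connected complex, the word ``span'' has two natural meanings. Spanning loops by disks leads to the \emph{homotopical Dehn function} $\delta$. Spanning $1$-cycles by integral $2$-chains, which amounts to allowing oriented surfaces of any genus, leads to the \emph{homological Dehn function} $\FA$. If a group $H$ acts properly and cocompactly on the complex, then the growth rates of both functions are invariants of $H$, written $\delta_H$ and $\FA_H$.

Bestvina and Brady \cite{BB} found groups for which $\FA_H$ makes sense and $\delta_H$ does not, but those groups are not finitely presented. The first finitely presented groups that separate the two functions are due to Abrams, Brady, Dani, and Young \cite[Thm.~1.1]{ABDY}. For each $d\in\N\cup\{\infty\}$, they produced a finitely presented subgroup $H$ of a CAT(0) group such that $\FA_H\preceq\ell^5$, while $\delta_H\succeq\ell^d$ if $d$ is finite and $\delta_H\succeq e^\ell$ if $d=\infty$.

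In this paper we give a simpler proof of their theorem. We use a different group, which serves for all $d$ at once.

\begin{theorem}\label{thm:intro}
There is a finitely presented subgroup $H$ of a CAT(0) group $G$ such that
\[
\FA_H(\ell)\preceq \ell^4 \qquad\text{and}\qquad \delta_H(\ell)\succeq e^\ell .
\]
In particular, $\FA_H(\ell)\preceq\ell^5$ and $\delta_H(\ell)\succeq\ell^d$ for every $d\in\N$.
\end{theorem}

\begin{remark}
The more detailed statement \cite[Thm.~3.2]{ABDY} also follows; see Corollary~\ref{cor:contain}. A remark in \cite{ABDY} adds, without proof, that the groups built there for finite $d$ satisfy $\delta_H\preceq\ell^{d+3}$. That bound is not part of either theorem, and we do not treat it.
\end{remark}

The groups in \cite{ABDY} are obtained by amalgamating several right-angled Artin groups with the product of a free group and a free-by-cyclic group. The proof there draws on a finitely presented infinite simple group, the distortion estimates of Brady, Guralnik, and Lee \cite{BGL}, the lower bound for Dehn functions of doubles, the pushing theorem of \cite{ABDDY}, and the homotopy type of the Bestvina--Brady level sets. Both bounds then require inductions over the pieces of a graph of spaces. Our proof needs none of these. It uses the alternating group on six letters, basic CAT(0) geometry, and the Morse lemma of \cite{BB}. The upper bound is a computation with two kinds of squares, and the lower bound takes place near a single line.

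Several of the ideas are borrowed. From \cite{ABDY} we take the plan of starting with a right-angled Artin group whose defining complex has simple fundamental group, killing that group in the ascending and descending links, and filling cycles in scaled copies of the complex. The scaled copies, and the idea of detecting them by projecting to a link, go back to \cite{BB}. The upper bound is a chain-level form of the pushing arguments of Gersten and Short \cite{GS}, Dison \cite{Dison}, and Abrams, Brady, Dani, Duchin, and Young \cite{ABDDY}; Brady, Kropholler, and Soroko \cite{BKS} also apply pushing to homological fillings. The size of the support of a permutation is a standard conjugation-invariant norm (see \cite{BIP} for such norms in general). What we have not found elsewhere is the HNN extension of Sec.~\ref{sec:construct} and the use of this norm to bound the Dehn function of its subgroup $H$.

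Other pairs of filling functions are also known to differ. Young \cite{Young} separated the homological and homotopical functions one dimension higher, and Li and Manin \cite{LM} showed that homological filling functions depend on the coefficients. All our chains have integer coefficients.

\section{Preliminaries}

\subsection{Dehn functions}
Let $K$ be a simply connected combinatorial $2$-complex. The \emph{area} of an edge loop is the least number of $2$-cells in a van Kampen diagram for it, and $\delta_K(\ell)$ is the supremum of the areas of loops of length at most $\ell$. The \emph{mass} of a cellular chain is the sum of the absolute values of its coefficients. For a $1$-cycle $\alpha$, let $\FA_K(\alpha)$ be the least mass of a $2$-chain with boundary $\alpha$, and let $\FA_K(\ell)$ be the supremum of $\FA_K(\alpha)$ over cycles of mass at most $\ell$.

We write $f\preceq g$ when $f(\ell)\le c\,g(c\ell+c)+c\ell+c$ for some constant $c>0$ and all $\ell$. If $H$ acts freely and cocompactly on $K$, then $H$ is finitely presented, and we put $\delta_H=\delta_K$ and $\FA_H=\FA_K$. Up to the equivalence defined by $\preceq$, these do not depend on $K$ \cite{Bridson,BKS}.

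\subsection{CAT(0) cube complexes and Morse theory}
A finite cube complex is nonpositively curved if its vertex links are flag complexes, and its universal cover $X$ is then CAT(0) \cite[II.4.1, II.5.20]{BH}. We use three standard facts about such an $X$.
\begin{enumerate}
\item[(F1)] A combinatorial map between finite connected nonpositively curved cube complexes which embeds each vertex link as a full subcomplex is a local isometry, so it lifts to an isometric embedding of universal covers \cite[II.4.14]{BH}.
\item[(F2)] A closed metric neighborhood $W$ of a geodesic line in $X$ is convex, and the nearest-point projection $X\to W$ is a continuous retraction \cite[II.2.4, II.2.5]{BH}.
\item[(F3)] An edge loop of length $\ell$ in $X$ bounds a $2$-chain of mass $O(\ell^2)$ lying within distance $O(\ell)$ of the loop. This is the usual filling obtained by coning along geodesics \cite[III.$\Gamma$.1.6]{BH}.
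\end{enumerate}

Suppose that $h:X\to\R$ is affine on cubes, integral on vertices, and nonconstant on edges. The \emph{ascending link} of a vertex is the full subcomplex of its link spanned by the edges along which $h$ increases. The \emph{descending link} is spanned by those along which $h$ decreases.

\begin{theorem}[{\cite[Cor.~2.6]{BB}}]\label{thm:morse}
If all ascending and descending links are nonempty, connected, and simply connected, then $h^{-1}(0)$ is connected and simply connected.
\end{theorem}

\subsection{Right-angled Artin groups}
Let $Y$ be a finite flag complex. The \emph{right-angled Artin group} $A_Y$ is generated by the vertices of $Y$, with a relation $xy=yx$ whenever $x$ and $y$ are adjacent. It is the fundamental group of the \emph{Salvetti complex} $X_Y$, the one-vertex cube complex formed from one $(k+1)$-torus for each $k$-simplex of $Y$. The link $\Lk(X_Y)$ has two vertices $x^+,x^-$ for each generator $x$, pointing along $x$ and $x^{-1}$. Its simplices are the sets $\{x_0^{\pm},\dots,x_k^{\pm}\}$, with one sign chosen for each vertex of a simplex $\{x_0,\dots,x_k\}$ of $Y$. It is therefore flag, and if $C$ is a full subcomplex of $Y$, then $\Lk(X_C)$ is a full subcomplex of $\Lk(X_Y)$.

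\section{Main Theorem}\label{sec:main}

We begin with an informal picture. The Bestvina--Brady level set of $A_Y$ contains copies of $Y$ at every scale $n$. If $H_1(Y)=0$, a loop in such a copy bounds a chain within the copy. If the loop is essential in $Y$, a disk spanning it has to leave. We will add annuli joining a loop $a'$ at scale $n+1$ to a loop $a$ at scale $n$, where $a$ is a product of two conjugates of $a'$ in $\pi_1(Y)$. To contract $a$, one can split it into two copies of $a'$, slide both down one scale, and repeat. The number of loops doubles at each step, and we will show that no disk avoids this doubling.

To make this precise, let $\Gamma=\Alt(6)$ and
\[
a=(1\,2\,3)(4\,5\,6),\qquad a'=(1\,2\,3).
\]
Take a finite presentation of $\Gamma$ with $a$ and $a'$ among its generators, such as the multiplication table, and let $Y$ be the third barycentric subdivision of the presentation complex. The second subdivision is already simplicial, so $Y$ is flag and the loops $a$ and $a'$ are full subcomplexes $C$ and $C'$ of $Y$. These are $8$-cycles which meet only at the base vertex $z$. Let $u\mapsto u'$ be the orientation-preserving simplicial isomorphism $C\to C'$ that fixes $z$. As $\Gamma$ is simple and nonabelian, $H_1(Y)=0$ and each of $a$ and $a'$ normally generates $\pi_1(Y)=\Gamma$.

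\begin{theorem}\label{thm:main}
Let
\[
G=\langle A_Y,\,t\mid ct=tc' \text{ for each vertex $c$ of } C\rangle,
\]
let $h:G\to\Z$ send $t$ and all vertices of $Y$ to $1$, and let $H=\ker h$. Then $G$ is CAT(0), $H$ is finitely presented, and
\[
\FA_H(\ell)\preceq\ell^4,\qquad \delta_H(\ell)\succeq e^\ell .
\]
\end{theorem}

This contains Theorem~\ref{thm:intro}. Its four assertions are proved, in order, in the next four sections. First we note that the example can be enlarged at will.

\begin{corollary}\label{cor:contain}
Let $M$ be a CAT(0) group and $h_M:M\to\Z$ a homomorphism. Then $M$ embeds in a CAT(0) group to which $h_M$ extends, in such a way that the kernel of the extension is finitely presented and satisfies $\FA\preceq\ell^4$ and $\delta\succeq e^\ell$.
\end{corollary}

\begin{proof}
Since $G=H\rtimes\langle z\rangle$, we have
\[
G*_{\langle z\rangle}\bigl(M\times\langle z\rangle\bigr)=(H*M)\rtimes\langle z\rangle .
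\]
This group is CAT(0), being an amalgam of two CAT(0) groups along a cyclic subgroup \cite[II.11.17--19]{BH}. Its projection to $\langle z\rangle\cong\Z$ has kernel $H*M$, and it extends $h_M$ if we embed $M$ by $m\mapsto mz^{h_M(m)}$. A Cayley complex for $H*M$ is a tree of Cayley complexes for $H$ and $M$, joined at vertices. A $1$-cycle restricts to a cycle in each piece, and $M$ has at most quadratic Dehn function, so $\FA_{H*M}\preceq\ell^4$. Since $H$ is a retract of $H*M$, we also have $\delta_{H*M}\succeq\delta_H$.
\end{proof}

In \cite[Thm.~3.2]{ABDY}, the ambient group must contain a given right-angled Artin group $A$ and a given CAT(0) group $B=F_n\rtimes\Z$, compatibly with their maps to $\Z$, and the Dehn function of the kernel must dominate the distortion of $F_n$ in $B$. That distortion is at most exponential, since an automorphism of $F_n$ multiplies word length by at most a constant. So the statement follows from the corollary with $M=A\times B$.

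\section{Constructing complexes for $G$ and $H$}\label{sec:construct}

Write $I=[0,1]$. Form $X_G$ by attaching $X_C\times I$ to $X_Y$, identifying $X_C\times\{0\}$ with $X_C$ and identifying $X_C\times\{1\}$ with $X_{C'}$ by $c\mapsto c'$. This is a $3$-dimensional cube complex with one vertex and one new edge $t$, and its $2$-skeleton is the presentation complex of $G$.

\begin{lemma}\label{lem:cat}
$X_G$ is nonpositively curved, so $G$ is CAT(0).
\end{lemma}

\begin{proof}
The link of the vertex is obtained from $\Lk(X_Y)$ by coning $\Lk(X_C)$ to a new vertex $t^+$ and $\Lk(X_{C'})$ to a new vertex $t^-$. Coning off a full subcomplex of a flag complex gives a flag complex.
\end{proof}

Let $X$ be the universal cover of $X_G$, with vertex set $G$. Extend $h$ affinely over the cubes of $X$, and let $L=h^{-1}(0)$. The vertices of $L$ are the elements of $H$, its edges are diagonals of squares, and its $2$-cells are triangular slices of $3$-cubes. The group $H$ acts freely and cocompactly on $L$.

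We will use the following coordinates. By (F1), the torus of a simplex $\{x_i\}$ of $Y$ lifts to an embedded flat through any vertex $g$. We write its points as $g\prod x_i^{r_i}$, with $r_i\in\R$. For a simplex $\{c_i\}$ of $C$, the product of this flat with $I$ also embeds in $X$, and we write its points as $g(\prod c_i^{r_i})t^s$, with $s\in I$. In both cases the value of $h$ is $h(g)$ plus the sum of the exponents.

\section{Finite presentability}

\begin{lemma}\label{lem:fp}
$L$ is simply connected, so $H$ is finitely presented.
\end{lemma}

\begin{proof}
By the description of the link in Lemma~\ref{lem:cat}, every ascending link is $Y$ with a cone attached along $C$, and every descending link is $Y$ with a cone attached along $C'$. These are connected, and their fundamental groups $\Gamma/\langle\!\langle a\rangle\!\rangle$ and $\Gamma/\langle\!\langle a'\rangle\!\rangle$ are trivial. Now apply Theorem~\ref{thm:morse}.
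\end{proof}

Both Dehn functions of $H$ can thus be computed in $L$. To do so, we need the scaled copies of $Y$ and the annuli mentioned in Sec.~\ref{sec:main}. For $g\in G$ with $h(g)=n$, define $\sigma_g:Y\to L$ and $\tau_g:C\times I\to L$ in barycentric coordinates by
\[
\sigma_g\Bigl(\sum u_ix_i\Bigr)=g\prod x_i^{-nu_i},\qquad
\tau_g\Bigl(\sum u_ic_i,\,s\Bigr)=g\Bigl(\prod c_i^{-(n+s)u_i}\Bigr)t^s .
\]
For $u\in C$, and for vertices $x$ of $Y$ and $c$ of $C$, the formulas give
\begin{align}
\tau_g(u,0)&=\sigma_g(u), & \tau_g(u,1)&=\sigma_{gt}(u'),\label{eq:ends}\\
\sigma_{gx}(x)&=\sigma_g(x), & \tau_{gc}(c,s)&=\tau_g(c,s).\label{eq:slide}
\end{align}

The map $\sigma_g$ takes each edge to a segment made of $|n|$ edges, and each triangle to a triangle made of $n^2$ cells. The map $\tau_g$ takes each $\{c\}\times I$ to one edge, and each square of $C\times I$ to a trapezoid made of $|n|+|n+1|$ cells. Both maps are therefore cellular. The induced chain maps, which we also call $\sigma_g$ and $\tau_g$, multiply mass by at most $(|n|+1)^2$.

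\section{Upper bound on the homological Dehn function}

\begin{proposition}
$\FA_L(\ell)\preceq\ell^4$.
\end{proposition}

\begin{proof}
We will fill a loop in $X$ and push the filling into $L$ one square at a time. For each vertex $x$ of $Y$, choose an edge path $\omega_x$ from $z$ to $x$, regarded as a $1$-chain. Take $\omega_z=0$, and for each vertex $c$ of $C$, take $\omega_c$ inside $C$ and let $\omega_{c'}$ be its image in $C'$. These choices are consistent because $C\cap C'=\{z\}$.

Let $e(g,x)$ denote the edge of $X$ from $g$ to $gx$. Define an $H$-equivariant linear map $P$ from $1$-chains in $X$ to $1$-chains in $L$ by
\[
Pe(g,x)=\sigma_g(\omega_x)-\sigma_{gx}(\omega_x)\quad(x\ne t),\qquad
Pe(g,t)=\tau_g(z\times I).
\]
By \eqref{eq:ends} and \eqref{eq:slide}, $P$ takes a path from $g_0$ to $g_1$ to a chain with boundary $\sigma_{g_1}(z)-\sigma_{g_0}(z)$. Note that $\sigma_g(z)=g$ if $g\in H$.

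We claim that if $R$ is a square of $X$ with lowest vertex $g$, then
\begin{equation}\label{eq:square}
\FA_L(P\partial R)=O\bigl(h(g)^2+1\bigr).
\end{equation}

First suppose that $R$ comes from a relation $xy=yx$, so that
\[
\partial R=e(g,x)+e(gx,y)-e(gy,x)-e(g,y).
\]
Then $P\partial R=D(\omega_x-\omega_y)$, where $D$ is the chain map $\sigma_g-\sigma_{gx}-\sigma_{gy}+\sigma_{gxy}$. Let $[x,y]$ be the edge of $Y$ from $x$ to $y$. By \eqref{eq:slide}, $D$ kills the vertices $x$ and $y$, so $D[x,y]$ is a cycle. This cycle is supported on the line $\{gx^ry^s: r+s=-h(g)\}$, so it is zero. Since $H_1(Y)=0$, we can fix, once and for all, a $2$-chain $\beta_{xy}$ in $Y$ with boundary $\omega_x+[x,y]-\omega_y$. Then
\[
P\partial R=\partial D(\beta_{xy}).
\]

Next suppose that $R$ comes from a relation $ct=tc'$, so that
\[
\partial R=e(g,c)-e(gt,c')-e(g,t)+e(gc,t).
\]
By \eqref{eq:ends},
\[
\partial\tau_g(\omega_c\times I)=\sigma_g(\omega_c)-\sigma_{gt}(\omega_{c'})-\tau_g(z\times I)+\tau_g(c\times I).
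\]
Subtract the same identity with $gc$ in place of $g$. The last terms cancel by \eqref{eq:slide}, and since $gct=gtc'$, what remains is
\[
\partial(\tau_g-\tau_{gc})(\omega_c\times I)=P\partial R .
\]
There are finitely many chains $\beta_{xy}$ and $\omega_c\times I$, so in both cases the mass bounds for $\sigma$ and $\tau$ give \eqref{eq:square}.

Now let $\alpha$ be an edge loop of length $\ell$ in $L$. Each edge $e$ of $L$ is a diagonal of a square of $X$; let $\hat e$ be the path with the same endpoints along the two upper sides of that square. The chains $e-P\hat e$ are cycles in $L$ and fall into finitely many $H$-orbits, so by Lemma~\ref{lem:fp} they have fillings of uniformly bounded mass. Replacing each edge $e$ of $\alpha$ by $\hat e$ thus gives a loop $\hat\alpha$ of length $2\ell$ in $X$ with $\FA_L(\alpha-P\hat\alpha)=O(\ell)$. By (F3), $\hat\alpha$ bounds a sum of $O(\ell^2)$ oriented squares on which $|h|=O(\ell)$. Hence $\FA_L(P\hat\alpha)=O(\ell^4)$ by \eqref{eq:square}, and so $\FA_L(\alpha)=O(\ell^4)$.

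Finally, a $1$-cycle of mass $\ell$ is a sum of edge loops whose lengths $\ell_i$ add up to $\ell$, and $\sum\ell_i^4\le\ell^4$.
\end{proof}

\section{Lower bound on the homotopical Dehn function}

For $n\ge1$, let $\gamma_n$ be the restriction of $\sigma_{t^n}$ to $C$. This is an edge loop of length $8n$ in $L$. The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
The area of $\gamma_n$ in $L$ is at least $2^n$. Hence $\delta_L(\ell)\succeq e^\ell$.
\end{proposition}

Let $\lambda\subset X$ be the line formed by the edges from $t^k$ to $t^{k+1}$, for $k\in\Z$. It meets $L$ only at the vertex $1$, and we will show that any disk in $L$ spanning $\gamma_n$ passes through this vertex at least $2^n$ times.

We record how a loop links $\lambda$ using an auxiliary complex $T$. Take a copy $Y_k$ of $Y$ for each $k\in\Z$, and join $Y_k$ to $Y_{k+1}$ by an annulus $C\times I$, gluing $(u,0)$ to $u\in Y_k$ and $(u,1)$ to $u'\in Y_{k+1}$. The segments $\{z\}\times I$ form a line, which serves as a base point. By van Kampen's theorem, $\pi_1(T)$ is the free product of copies $\Gamma_k$ of $\Gamma$ modulo the relations
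\[
a_k=a'_{k+1}\qquad(k\in\Z),
\]
where $a_k,a_k'\in\Gamma_k$ are the copies of $a,a'$.

\begin{lemma}\label{lem:support}
If $a_n$ is a product in $\pi_1(T)$ of $m$ conjugates of elements of $\Gamma_0$, then $m\ge2^n$.
\end{lemma}

\begin{proof}
Give $\Omega=\{1,2,3\}\times[0,\infty)$ Lebesgue measure. Let $\Gamma_k$ act on $\Omega$ by permuting, through translations, the six intervals
\[
J_i=\{i\}\times[0,2^k),\qquad J_{i+3}=\{i\}\times[2^k,2^{k+1})\qquad(i=1,2,3),
\]
and fixing all other points. Both $a_k$ and $a'_{k+1}$ apply $(1\,2\,3)$ to the first coordinate of $(i,r)$ when $r<2^{k+1}$, and fix $(i,r)$ otherwise. We thus obtain a measure-preserving action of $\pi_1(T)$.

An element of $\Gamma_0$ moves a set of measure at most $6$, and so does any conjugate of it. A product of $m$ such conjugates therefore moves a set of measure at most $6m$. But $a_n$ moves a set of measure $6\cdot2^n$.
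\end{proof}

\begin{lemma}\label{lem:map}
There is a continuous map $f:X\setminus\lambda\to T$ with the following properties.
\begin{enumerate}
\item For $n\ge1$, the loop $\gamma_n$ avoids $\lambda$, and $f\circ\gamma_n$ is freely homotopic to $a_n$.
\item If a loop $\eta$ in $X\setminus\lambda$ stays within distance $1/4$ of the vertex $1$, then $f\circ\eta$ is freely homotopic to a loop in $Y_0$.
\end{enumerate}
\end{lemma}

We first deduce the proposition and then construct $f$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\Delta\to L$ be a van Kampen diagram for $\gamma_n$. Since $L\cap\lambda=\{1\}$, the preimage of $\lambda$ is a set of vertices $v_1,\dots,v_m$. These are interior vertices, because $\gamma_n$ avoids $\lambda$, so each is a corner of a triangle of $\Delta$. The three corners of a triangle have distinct images in $L$. Hence $\Delta$ has at least $m$ triangles.

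Delete a small open disk around each $v_j$. What is left of $\Delta$ maps to $X\setminus\lambda$, and in it the outer boundary loop is homotopic to a product of conjugates of the $m$ small circles. Applying $f$ and Lemma~\ref{lem:map}, we find that $a_n$ is a product of $m$ conjugates of elements of $\Gamma_0$. By Lemma~\ref{lem:support}, $m\ge2^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
The vertices $t^+$ and $t^-$ are not adjacent in $\Lk(X_G)$, so $\lambda$ is a geodesic by (F1). Let $W$ be its closed $1/4$-neighborhood. The projection in (F2) sends points outside $W$ to the frontier of $W$, so it retracts $X\setminus\lambda$ onto $W\setminus\lambda$. We define $f$ on $W\setminus\lambda$ and extend it by this retraction.

A point of $W$ is within distance $3/4$ of a vertex of $\lambda$, so it lies in the open star of that vertex. Also, $\lambda$ is a convex subcomplex, so a cube that meets $\lambda$ does so in a single vertex or a single edge. A point of $W\setminus\lambda$ can therefore be written, uniquely up to zero exponents, in one of the forms
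\[
t^k\prod x_i^{r_i}\qquad\text{or}\qquad t^k\Bigl(\prod x_i^{r_i}\Bigr)t^s\quad(0<s<1).
\]
Here $|r_i|<1$, the $r_i$ are not all zero, and $\{x_i\}$ is a simplex of $Y$ in the first case and of $C$ in the second. Put
\[
u=\frac{\sum|r_i|\,x_i}{\sum|r_i|}.
\]
Let $f$ send the first point to $u\in Y_k$, and the second to the point $(u,s)$ of the annulus from $Y_k$ to $Y_{k+1}$. The second rule agrees with the first at $s=0$. It also agrees at $s=1$, because $t^k(\prod x_i^{r_i})t=t^{k+1}\prod(x_i')^{r_i}$ and $(u,1)$ is glued to $u'\in Y_{k+1}$. So $f$ is continuous on the part of each cube that lies in $W\setminus\lambda$, and hence is continuous.

For (1), consider the loops
\[
C\to X,\qquad \sum u_ic_i\mapsto t^n\prod c_i^{-ru_i}\qquad(1/4\le r\le n).
\]
They avoid $t^n$, and they lie in flats which contain no $t$-edges and whose vertices all have $t$-exponent sum $n$. So they avoid $\lambda$. For $r=n$ the loop is $\gamma_n$. For $r=1/4$ it lies in $W$, and $f$ takes it to $C\subset Y_n$, which represents $a_n$.

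For (2), the loop $\eta$ lies in $W$ and in the open star of the vertex $1$. Thus $f\circ\eta$ lies in the union of $Y_0$ and the two adjacent open annuli, and this union deformation retracts onto $Y_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDDY}
{\sc A.~Abrams, N.~Brady, P.~Dani, M.~Duchin, and R.~Young}, {\em Pushing fillings in right-angled Artin groups}, J. London Math. Soc. (2), 87 (2013), pp.~663--688.

\bibitem{ABDY}
{\sc A.~Abrams, N.~Brady, P.~Dani, and R.~Young}, {\em Homological and homotopical Dehn functions are different}, Proc. Natl. Acad. Sci. USA, 110 (2013), pp.~19206--19212. Theorem numbers refer to arXiv:1205.0308.

\bibitem{BB}
{\sc M.~Bestvina and N.~Brady}, {\em Morse theory and finiteness properties of groups}, Invent. Math., 129 (1997), pp.~445--470.

\bibitem{BGL}
{\sc N.~Brady, D.~Guralnik, and S.~R. Lee}, {\em Dehn functions and finiteness properties of subgroups of perturbed right-angled Artin groups}, arXiv:1102.5551.

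\bibitem{BKS}
{\sc N.~Brady, R.~Kropholler, and I.~Soroko}, {\em Homological Dehn functions of groups of type $FP_2$}, arXiv:2012.00730.

\bibitem{Bridson}
{\sc M.~R. Bridson}, {\em The geometry of the word problem}, in Invitations to geometry and topology, Oxford Univ. Press, Oxford, 2002, pp.~29--91.

\bibitem{BH}
{\sc M.~R. Bridson and A.~Haefliger}, {\em Metric spaces of non-positive curvature}, Springer-Verlag, Berlin, 1999.

\bibitem{BIP}
{\sc D.~Burago, S.~Ivanov, and L.~Polterovich}, {\em Conjugation-invariant norms on groups of geometric origin}, arXiv:0710.1412.

\bibitem{Dison}
{\sc W.~Dison}, {\em An isoperimetric function for Bestvina--Brady groups}, Bull. London Math. Soc., 40 (2008), pp.~384--394.

\bibitem{GS}
{\sc S.~Gersten and H.~Short}, {\em Some isoperimetric inequalities for kernels of free extensions}, Geom. Dedicata, 92 (2002), pp.~63--72.

\bibitem{LM}
{\sc X.~Li and F.~Manin}, {\em Homological filling functions with coefficients}, Groups Geom. Dyn., 16 (2022), pp.~889--907.

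\bibitem{Young}
{\sc R.~Young}, {\em Homological and homotopical higher-order filling functions}, Groups Geom. Dyn., 5 (2011), pp.~683--690.

\end{thebibliography}

\end{document}
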